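# A one-contraction proof of the robustness of nonuniform exponential dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caraballo, Carvalho, Langa and Oliveira-Sousa proved that a nonuniform exponential dichotomy of a noninvertible evolution process survives perturbations that are small, in a weighted sense, on unit time intervals. We give a short, self-contained proof. It uses one contraction on bounded sequences, one telescoping sum and one inequality for geometric series. The argument also gives a better exponent and a better bound, and it removes both growth hypotheses of the original theorem.

## 1. Introduction

Let $X\neq\{0\}$ be a Banach space. An *evolution process* is a family of bounded linear operators $S(t,s)$ on $X$, defined for real $t\ge s$, such that $S(t,t)=I$, $S(t,r)S(r,s)=S(t,s)$ for $t\ge r\ge s$, and $(t,s,x)\mapsto S(t,s)x$ is continuous.

The process has a *dichotomy with exponent* $\alpha>0$ *and bound* $K:\mathbb R\to[1,\infty)$ if there are bounded projections $Q(t)$ with the following properties.

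1. $Q(t)S(t,s)=S(t,s)Q(s)$ for $t\ge s$.
2. $S(t,s):Q(s)X\to Q(t)X$ is an isomorphism for $t\ge s$. Its inverse is written $S(s,t)$.
3. The *Green function*
$$
G(t,s)=\begin{cases}S(t,s)(I-Q(s)),&t\ge s,\\ -S(t,s)Q(s),&t<s,\end{cases}
$$
satisfies $\|G(t,s)\|\le K(s)e^{-\alpha|t-s|}$.

A *nonuniform exponential dichotomy* is one whose bound is continuous and at most $De^{\nu|s|}$, with $D\ge1$ and $\nu\ge0$.

For $0<\epsilon<\tanh(\alpha/2)$, put
$$
\tilde\alpha=-\ln\Big(\cosh\alpha-\sqrt{\cosh^2\alpha-1-2\epsilon\sinh\alpha}\Big),
\qquad
\rho=\epsilon\,\frac{1+e^{-\alpha}}{1-e^{-\alpha}}<1 .
$$
The main theorem of Caraballo, Carvalho, Langa and Oliveira-Sousa is the following.

**Theorem A** ([8, Theorem 3.11]). *Let $S$ have a dichotomy with bound $K(s)=De^{\nu|s|}$ and exponent $\alpha>\nu$. Suppose that*
$$
L_S:=\sup_{0\le t-s\le1}e^{-\nu|t|}\|S(t,s)\|<\infty .
$$
*Then there is $\epsilon>0$ such that every evolution process $T$ with*
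$$
\sup_{0\le t-s\le 1}K(t)\|T(t,s)-S(t,s)\|<\epsilon
$$
*has a dichotomy with exponent $\tilde\alpha-\nu$ and bound*
$$
\hat K(s)=\tilde D^2e^{2\tilde\alpha}\max\{L_T,L_T^2\}\,e^{2\nu|s|}.
$$

Here, with $\tilde\beta=\tilde\alpha+\ln(1+2\epsilon\sinh\alpha)$,
$$
\tilde D=D\Big(1+\frac{\epsilon}{(1-\rho)(1-e^{-\alpha})}\Big)
\max\Big\{\Big(1-\frac{\epsilon e^{-\alpha}}{1-e^{-\alpha-\tilde\alpha}}\Big)^{-1},
\Big(1-\frac{\epsilon e^{-\tilde\beta}}{1-e^{-\alpha-\tilde\beta}}\Big)^{-1}\Big\}.
$$

We prove a stronger statement.

**Theorem 1.** *Let $S$ have a dichotomy with exponent $\alpha>0$ and any bound $K:\mathbb R\to[1,\infty)$. Let $0<\epsilon<\tanh(\alpha/2)$, and let $T$ be an evolution process such that*
$$
K(t)\,\|T(t,s)-S(t,s)\|\le\epsilon\qquad(0\le t-s\le1).\tag{1}
$$
*Then $T$ has a dichotomy with exponent $\tilde\alpha$ and bound $CK$, where*
$$
C=(1+\epsilon e^{\tilde\alpha})\,\frac{1-e^{-2\alpha}}{1-e^{-2\tilde\alpha}} .
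$$

**Theorem 1 implies Theorem A, including its constants.** As $\epsilon\to0$, we have $\tilde\alpha\to\alpha$, $C\to1$ and $\tilde D\to D$. Since $\alpha>\nu$ and $D<D^2e^{2\alpha}$, we can fix $\epsilon$ so that $\tilde\alpha>\nu$ and $CD\le\tilde D^2e^{2\tilde\alpha}$. Also $1\le L_T\le L_S+\epsilon$. Hence $CK\le\hat K$ and $\tilde\alpha\ge\tilde\alpha-\nu>0$. ∎

### Previous proofs

The proof in [8] follows Henry's treatment of the uniform case [12, §7.6]. It restricts both processes to every lattice $s+\mathbb Z$ and invokes a variant of the discrete robustness theorem of Zhou, Lu and Zhang [14]. It then matches the resulting projections by a uniqueness theorem and reconstructs a continuous-time dichotomy in seven claims [8, Theorem 3.10]. The reconstruction is where $L_S<\infty$ is used, and where $\nu$ is lost from the exponent and doubled in the bound. To my knowledge, this is the only proof in the literature for nonuniform dichotomies under hypothesis (1).

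More is known for difference equations and for perturbations of the form
$$
T(t,s)=S(t,s)+\int_s^tS(t,r)V(r)T(r,s)\,dr.\tag{2}
$$
Barreira and Valls treated (2) in [2, 5]. In discrete time, Bento and Silva [6] obtained robustness with the original bounds multiplied by a constant.

The shortest arguments in these settings combine Lyapunov norms with admissibility, that is, unique solvability of inhomogeneous equations [1, 3, 4]. Recent examples are those of Dragičević [10] and of Duoc and Trong [11], which treat (2) without assuming $\alpha>\nu$. These arguments finish with the converse theorem that admissibility implies a dichotomy ([1, Theorem 5.8], or its analogue in [11]). The construction of the projections and the proof of exponential decay take place in that theorem. For uniform dichotomies with bounded growth, the evolution-semigroup proof likewise rests on a characterization theorem; see [9] and [7, Theorem 4.2].

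### What is new

The proof below needs no discrete robustness theorem, reconstruction theorem, admissibility theorem, Lyapunov norms or spectral theory. The only result it quotes is the contraction principle.

The ingredients are classical. Green functions and the description of the splitting by bounded solutions go back to Perron [13] and Henry [12]. The use of lattices and the exponent $\tilde\alpha$ come from [12, 14]. The simplification comes from two observations.

* A single fixed point gives a $T$-orbit with one prescribed jump. Its two halves supply the splitting and both exponential estimates at once.
* The series defining this fixed point on a lattice can be evaluated at *every real time*. We therefore never estimate $\|S(t,s)\|$ or $\|T(t,s)\|$ between lattice points.

The second observation also removes the hypothesis $L_S<\infty$ and both losses of $\nu$.

Section 2 proves Theorem 1 in a case that contains all of Theorem A. Section 3, which is not needed for Theorem A, extends the proof to arbitrary $K$. This covers $\nu\ge\alpha$, a case left open in [8, §6].

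## 2. The proof

In this section assume that
$$
K(r)e^{-\alpha|r|}\to0\qquad\text{as }|r|\to\infty.\tag{3}
$$
This holds in Theorem A because $\alpha>\nu$.

Write $a=e^{-\alpha}$ and $b=e^{-\tilde\alpha}$. By the quadratic formula, $b$ is the smaller root of
$$
(b-a)(1-ab)=\epsilon(1-a^2).
$$
As a function of $b\in[a,1]$, the left side increases from $0$ to $(1-a)^2$. Since $\rho<1$, it follows that $a<b<1$. Put $c=(1-a^2)/(1-b^2)$, so that $C=c(1+\epsilon/b)$.

**Lemma.** *For every real $t$,*
$$
a^{|t|}+c\epsilon\sum_{k\in\mathbb Z}a^{|t-k|}b^{|k-1|}\le c\,b^{|t|}.\tag{4}
$$

*Proof.* Divide by $b^{|t|}$. On each interval $[n,n+1]$, $n\in\mathbb Z$, the left side becomes a sum of functions $e^{pt+q}$, so it is convex. We may therefore take $t=n\in\mathbb Z$.

Put $m=|n-1|$. Summing separately over $j<0$, $j>m$ and $0\le j\le m$, we find that the series equals
$$
\sum_j a^{|m-j|}b^{|j|}
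=\frac{ab\,(a^m+b^m)}{1-ab}+\frac{b^{m+1}-a^{m+1}}{b-a}
=\frac{cb^{m+1}-a^{m+1}}{c\epsilon}.
$$
So (4) says that $h(m+1)\le h(|n|)$, where $h(j)=cb^j-a^j$. If $n\ge1$, this is an equality. If $n\le0$, then $m+1=|n|+2$, and
$$
h(j)-h(j+2)=(1-a^2)(b^j-a^j)\ge0\qquad(j\ge0).\qquad ∎
$$

Set $E=T-S$ and $B(r)=E(r,r-1)$. By (1), the weight $K$ cancels in the product $GB$:
$$
\|G(t,r)B(r)\|\le\epsilon a^{|t-r|},\qquad\text{and}\qquad \epsilon\sum_{k\in\mathbb Z}a^{|k|}=\rho<1.\tag{5}
$$
Write $G(t,s)=\mathbf 1_{\{t\ge s\}}S(t,s)-S(t,s)Q(s)$, where a term with vanishing indicator is zero. Properties 1 and 2 then give
$$
G(t,s)-S(t,r)G(r,s)=\mathbf 1_{\{r<s\le t\}}S(t,s)\qquad(r\le t),\tag{6}
$$
$$
G(t,s)-G(t,r)S(r,s)=\mathbf 1_{\{s\le t<r\}}S(t,s)\qquad(s\le r).\tag{7}
$$

An *orbit* on an interval $J$ is a function $u:J\to X$ with $u(t)=T(t,r)u(r)$ for all $r\le t$ in $J$. Orbits are continuous, and hence bounded on compact intervals.

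### Step 1. Every vector splits into two decaying orbits

*For each $s\in\mathbb R$ and $x\in X$, there are orbits $u^+$ on $[s,\infty)$ and $u^-$ on $(-\infty,s]$ such that $x=u^+(s)+u^-(s)$ and*
$$
\begin{aligned}
\|u^+(t)\|&\le CK(s)\,b^{t-s}\|x\|\qquad(t\ge s),\\
\|u^-(t)\|&\le CK(s)\,b^{s-t}\|x\|\qquad(t<s).
\end{aligned}\tag{8}
$$

Translate time so that $s=0$, and put $M=K(0)\|x\|$. Consider the equation
$$
y_n=G(n,0)x+\sum_{k\in\mathbb Z}G(n,k)B(k)y_{k-1}\qquad(n\in\mathbb Z).\tag{9}
$$
By (5), the right side is a contraction of $\ell^\infty(\mathbb Z,X)$. By (4), it maps the nonempty closed set
$$
\{y:\ \|y_n\|\le cMb^{|n|}\text{ for all }n\}
$$
into itself. So (9) has a solution $y$ in this set.

Now evaluate the right side of (9) at real times. That is, put
$$
f_k=B(k)y_{k-1}+\mathbf 1_{\{k=0\}}x,\qquad v(t)=\sum_{k\in\mathbb Z}G(t,k)f_k\quad(t\in\mathbb R).
$$
Then $v(n)=y_n$, and $\|v(t)\|\le cMb^{|t|}$ by (4). Applying (6) term by term, with $r=n$, gives $v(t)=S(t,n)y_n$ for $n\le t<n+1$, and
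$$
y_{n+1}=S(n+1,n)y_n+f_{n+1}=T(n+1,n)y_n+\mathbf 1_{\{n=-1\}}x.\tag{10}
$$
Define
$$
u(t)=T(t,n)y_n=v(t)+E(t,n)y_n\qquad(n\le t<n+1).\tag{11}
$$
Since $\|E(t,n)\|\le\epsilon$ and $|n|\ge|t|-1$,
$$
\|u(t)\|\le cMb^{|t|}+\epsilon cMb^{|t|-1}=CMb^{|t|}.
$$
By (10), $u$ is an orbit on $[0,\infty)$ and on $(-\infty,0)$, and its jump at $0$ is $x$. Take $u^+=u$ on $[0,\infty)$. Take $u^-=-u$ on $(-\infty,0)$, extended by $u^-(0)=-T(0,-1)y_{-1}=x-y_0$.

### Step 2. The only bounded orbit on $\mathbb R$ is zero

Let $u$ be such an orbit, and fix $t$. We have $B(r)u(r-1)=u(r)-S(r,r-1)u(r-1)$. So for $r\in t+\mathbb Z$, identity (7) gives
$$
G(t,r)B(r)u(r-1)=G(t,r)u(r)-G(t,r-1)u(r-1)+\mathbf 1_{\{r=t+1\}}u(t).
$$
Sum over $r\in t+\mathbb Z$. The right side telescopes, and $G(t,r)u(r)\to0$ as $|r|\to\infty$ by (3). Hence
$$
u(t)=\sum_{r\in t+\mathbb Z}G(t,r)B(r)u(r-1).
$$
By (5), $\sup\|u\|\le\rho\sup\|u\|$. Therefore $u=0$.

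### Step 3. Reading off the dichotomy

Let $X^+(s)$ be the subspace of values at $s$ of bounded orbits on $[s,\infty)$. Let $X^-(s)$ be the subspace of values at $s$ of bounded orbits on $(-\infty,s]$.

By Step 1, these subspaces span $X$. A vector in both lies on a bounded orbit on $\mathbb R$, so it is zero by Step 2. Thus
$$
X=X^+(s)\oplus X^-(s).
$$
Let $Q_T(s)$ be the projection onto $X^-(s)$ along $X^+(s)$.

Restricting orbits, or extending them forward, shows that for $t\ge s$
$$
T(t,s)X^+(s)\subset X^+(t),\qquad T(t,s)X^-(s)=X^-(t).
$$
Hence $Q_T(t)T(t,s)=T(t,s)Q_T(s)$. A vector killed by $T(t,s)$ has a bounded forward orbit, so it lies in $X^+(s)$. Therefore $T(t,s):X^-(s)\to X^-(t)$ is bijective.

Finally, take $u^\pm$ from Step 1. Then $u^+(s)=(I-Q_T(s))x$ and $u^-(s)=Q_T(s)x$. Since $u^-(t)\in X^-(t)$, we obtain
$$
T(t,s)(I-Q_T(s))x=u^+(t)\quad(t\ge s),\qquad T(t,s)Q_T(s)x=u^-(t)\quad(t<s).
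$$
So (8) is exactly the dichotomy estimate with exponent $\tilde\alpha$ and bound $CK$. It also shows that the projections (take $t=s$) and the inverses on $X^-(s)$ are bounded.

This proves Theorem 1 under (3), and with it Theorem A. ∎

## 3. Arbitrary bounds

We now drop (3). Call an orbit $u$ on $J$ *tame* if it is bounded and, for each $\tau\in\mathbb R$,
$$
G(\tau,r)u(r)\to0\qquad\text{as }|r|\to\infty\text{ in }J.
$$
This limit is the only consequence of (3) used in Step 2. Tameness is a linear condition and depends only on the behaviour of the orbit near the infinite ends of $J$. So Steps 2 and 3 hold word for word with "tame orbit" in place of "bounded orbit".

Step 1 did not use (3). It remains to check that the orbits it produces are tame. We treat the two terms of (11) separately.

For the second term, (1) gives, with $n=\lfloor r\rfloor$,
$$
\|G(\tau,r)E(r,n)y_n\|\le\epsilon cM\,a^{|\tau-r|}\to0 .
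$$
For the first term, invariance and $Q(r)(I-Q(r))=0$ give
$$
G(\tau,r)G(r,k)=
\begin{cases}
G(\tau,k),&k\le r\le\tau,\\
-G(\tau,k),&\tau<r<k,\\
0,&\text{otherwise.}
\end{cases}
$$
Also $K(k)\|f_k\|\le(1+\epsilon c)M$ for all $k$. Hence
$$
\|G(\tau,r)v(r)\|\le(1+\epsilon c)M\sum_{k:\ |k-\tau|\ge|r-\tau|}a^{|k-\tau|}\to0
\qquad(|r|\to\infty).
$$
Thus $u^+$ and $u^-$ are tame, and Theorem 1 is proved. ∎

## 4. Two consequences

**Dependence of the projections.** In (9), we have $y_0=(I-Q_T(0))x$ and $G(0,0)x=(I-Q(0))x$. By (4) at $t=0$, their difference has norm at most $(c-1)M$. Translating time back gives
$$
\|Q_T(s)-Q(s)\|\le(c-1)K(s),
$$
and $c-1=O(\epsilon)$ as $\epsilon\to0$.

**Differential equations.** The version of Theorem A for differential equations, [8, Theorem 3.14], follows by the same Gronwall argument as in [8]. Let $S$ be as in Theorem A. Let $T$ satisfy (2), with $V$ strongly continuous and $\|V(r)\|\le\delta e^{-3\nu|r|}$.

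On $[s,s+1]$, the function $\phi(t)=e^{-\nu|t|}\|T(t,s)x\|$ satisfies
$$
\phi(t)\le L_S\|x\|+L_S\delta\int_s^t\phi(r)\,dr,
$$
so $L_T\le L_Se^{L_S\delta}$. Substituting this into (2) gives
$$
K(t)\|T(t,s)-S(t,s)\|\le DL_S^2e^{L_S\delta+2\nu}\,\delta\qquad(0\le t-s\le1).
$$
Hence Theorem 1 applies when $\delta$ is small.
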